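\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ex}{\mathop{\mathbb{{}E}}\nolimits}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\zset}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\RP}{\mathrm{RP}}
\let\epsilon=\varepsilon

\begin{document}

\title{A computational phase transition for the hard spheres model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that sampling from the hard spheres model in a given container is NP-hard in every fixed dimension $d\geq2$, provided the intensity is large enough. In high dimensions, an intensity of $2^{-d/2+o(d)}$ suffices, even if each sphere has only $e+o(1)$ potential neighbours in expectation. The constant~$e$ is optimal. The exponent is optimal for containers that locally hold subexponentially many points, since at smaller intensities partial rejection sampling produces exact samples in logarithmically many rounds. Our construction also gives a periodic container with more than one Gibbs measure.
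\end{abstract}

\maketitle

\section{Introduction}

The \emph{hard spheres model} describes a gas whose particles interact only by not overlapping. Fix a radius~$r$ and a region $A\subseteq[0,1]^d$, the \emph{container}. Take a Poisson point process on~$A$ of intensity $\lambda/(v_dr^d)$, where $v_d$ is the volume of the unit ball, and condition on no two points being closer than~$2r$. We denote the resulting distribution by~$\mu_A$. Sampling from it has been a test problem for Monte Carlo methods since their invention~\cite{MRRTT53}.

Efficient samplers exist when $\lambda$ is small, and the meaning of ``small'' has improved steadily. Guo and Jerrum~\cite{GJ} reached $2^{-(d+1/2)}$ by partial rejection sampling. Later work reached $e2^{-d}$, and recently the range was extended by an exponential factor. It is natural to ask where this must stop. For the discrete analogue, the hard-core model on graphs of bounded degree, there is a sharp threshold, with efficient algorithms on one side~\cite{Weitz} and NP-hardness on the other~\cite{Sly,SlySun}. For hard spheres we are not aware of any previous hardness result at a fixed intensity. The purpose of this paper is to supply one, and to show that it is sharp in two respects.

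To state the problem precisely, fix $d$ and~$\lambda$. An instance consists of a rational~$r$ and a container~$A$, given as a finite union of non-overlapping boxes with rational corners. The \emph{mass} $w(E)$ of a set~$E$ is its volume multiplied by $\lambda/(v_dr^d)$. The \emph{partition function} $Z(A)$ is $e^{w(A)}$ times the probability that no two of the Poisson points are closer than~$2r$. A \emph{sampler} need only report the number of centres in each box, with error at most $\frac14$ in total variation. An \emph{estimator} must return $Z(A)$ to within a factor~$2$, with probability at least~$\frac34$. Either is \emph{efficient} if it runs in time polynomial in $r^{-1}$ and the length of the input. Writing $D_\rho(y)$ for the open ball of radius~$\rho$ about~$y$, we call
\[
\sup_{y\in A}w\big(A\cap D_{2r}(y)\big)\qquad\text{and}\qquad\sup_{y\in A}w\big(A\cap D_{4r}(y)\big)
\]
the \emph{local intensity} and the \emph{load} of~$A$. The local intensity plays the part of fugacity times degree in the discrete model. For the whole cube it is $2^d\lambda$, when $r$ is small.

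\begin{theorem}\label{thm:hard}
For every $\epsilon>0$ there are constants $C$ and $d_0$ with the following property. Fix $d\geq d_0$ and
\[
\lambda\geq2^{-d/2}\exp\big(C\sqrt{d\log d}\,\big).
\]
Unless $\NP=\RP$, there is no efficient sampler and no efficient estimator, even for containers of local intensity at most $e+\epsilon$ and load at most~$d$.
\end{theorem}

The containers are built in Section~\ref{sec:container}, and the proof is completed in Section~\ref{sec:hard}.

The constant $e$ cannot be lowered. Friedrich, G\"obel, Katzmann, Krejca and Pappik~\cite{FGKKP} give an efficient sampler and estimator for repulsive point processes on general spaces, and their result, applied to the space~$A$, covers every container of local intensity at most $e-\epsilon$. So, in terms of local intensity, the computational threshold for hard spheres tends to~$e$ as $d\to\infty$.

The hardness is accompanied by a phase transition in the physical sense, which needs no complexity assumption.

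\begin{theorem}\label{thm:gibbs}
Let $\epsilon$, $d$ and $\lambda$ be as in Theorem~\ref{thm:hard}. There is an unbounded container in~$\rset^d$, of local intensity at most $e+\epsilon$ and invariant under a two-dimensional lattice of translations, in which the hard spheres model has more than one Gibbs measure.
\end{theorem}

This is proved in Section~\ref{sec:gibbs}. Our next result shows that the exponent in Theorem~\ref{thm:hard} is also the right one, as long as the load is subexponential in~$d$. The matching algorithm is that of Guo and Jerrum.

\begin{theorem}\label{thm:prs}
Suppose $2\leq d\leq m\leq e^{d/64}$ and
\[
\lambda\leq2^{-d/2}\exp\big({-4}\sqrt{d\log m}\,\big).
\]
In every container of load at most~$m$, partial rejection sampling returns an exact sample from~$\mu_A$ after $O(\log r^{-1})$ rounds in expectation.
\end{theorem}

The analysis is given in Section~\ref{sec:prs}. Taking $m=d$, we see that for containers of load at most~$d$ the problem passes from exactly solvable to NP-hard within the window $\lambda=2^{-d/2}\exp(\pm O(\sqrt{d\log d}))$.

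The results so far concern high dimensions. If we do not insist on a good bound for~$\lambda$, then hardness is already present for disks.

\begin{theorem}\label{thm:disks}
For every $d\geq2$ there is a $\lambda_0$ such that, for every rational $\lambda\geq\lambda_0$, there is no efficient sampler unless $\NP=\RP$.
\end{theorem}

The proof, which uses a different reduction, occupies Section~\ref{sec:disks}.

On the algorithmic side, Helmuth, Perkins and Petti~\cite{HPP} proved spatial mixing for $\lambda<2\cdot2^{-d}$, and Michelen and Perkins~\cite{MP} for $\lambda<e2^{-d}$. Anand, G\"obel, Pappik and Perkins~\cite{AGPP} turned strong spatial mixing into perfect sampling. The best published range is due to G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller~\cite{GJMPPS}, building on a spectral gap bound of Kondratiev, Kuna and Ohlerich~\cite{KKO}. They obtain strong spatial mixing and efficient sampling up to
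\[
\lambda=(e/8+o(1))^{d/2}=2^{-(0.778\ldots+o(1))d}.
\]
Their theorems hold for all activity functions bounded by~$\lambda$, and so for all containers. Theorem~\ref{thm:gibbs} shows that such a statement about spatial mixing is false at $\lambda=2^{-d/2+o(d)}$, and Theorem~\ref{thm:hard} gives the corresponding limit for algorithms. Only the constant in the exponent can be improved. If one accepts the heuristic that the fluid has packing density about $2^{-d}\log(2^d\lambda)$, the two bounds correspond to densities $0.153\,d2^{-d}$ and $0.347\,d2^{-d}$.

Our reduction starts from the gadgets of Sly~\cite{Sly} and Sly and Sun~\cite{SlySun}, and has to overcome two obstacles. The first is that the dimension is fixed. Gadgets must then communicate over long distances, and a connection of bounded cross-section loses its signal. We use wide ribbons of gadgets, kept ordered by a Peierls argument. The idea of using an ordered piece of lattice in a reduction comes from Goldberg, Jerrum and McQuillan~\cite{GJM}, who treated the hard-core model on planar graphs.

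The second obstacle is the small intensity. To represent a graph exactly, one would use cells of diameter less than~$2r$, and such cells have mass at most~$\lambda$. We use cells about $2^{d/2}$ times larger, of radius close to~$\sqrt2\,r$, the radius familiar from Rankin's bound~\cite{Rankin}. They represent the graph only approximately. The errors occur at a positive rate, so they change the partition function by a factor exponential in the volume. We arrange for them to cancel, except along domain walls, by making the two phases of a gadget exact mirror images.

Two questions are left open. For containers of unrestricted load we do not determine the exponent, which lies between $\frac12$ and $0.779$. Also, our containers are specially shaped. Whether the model has a phase transition in the whole of~$\rset^d$ remains unknown; see Bowen, Michelen and Perkins~\cite{BMP}, who settle the question in the hyperbolic plane for an unbounded set of radii.

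\section{The container}\label{sec:container}

From now on we measure length in diameters, so that $2r=1$ and $w(E)=2^d\lambda\vol(E)/v_d$. A container whose diameter is polynomial in~$n$ can be scaled into the unit cube, with $r^{-1}$ polynomial in~$n$. A \emph{packing} is a finite set with no two points closer than~$1$. For a function $f$ of finite subsets of~$A$ we write
\[
\int f(P)\,dP=\sum_{n\geq0}\frac1{n!}\int_{A^n}f(\{y_1,\ldots,y_n\})\,w(dy_1)\cdots w(dy_n),
\]
so that $Z(A)=\int\mathbf1[P\text{ is a packing}]\,dP$. The symbol $e^{\pm\delta}$ stands for a number in $[e^{-\delta},e^\delta]$.

\subsection*{The gadget}
The hard-core model with fugacity~$z$ on a finite graph picks an independent set~$I$ with probability proportional to~$z^{|I|}$. Let $z_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$. Given numbers $q_-<q_+$, disjoint sets $W_+,W_-$ and a sign~$\sigma$, let $Q_\sigma$ be the law of the random subset of $W=W_+\cup W_-$ that contains each element of~$W_\sigma$ with probability~$q_+$, and each element of $W_{-\sigma}$ with probability~$q_-$, independently. We need the following consequence of the gadget construction in~\cite{SlySun}.

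\begin{lemma}[Sly and Sun]\label{lem:SS}
Let $\Delta\geq3$ and $z>z_c(\Delta)$. There are $0<q_-<q_+<1$ such that, for every $k$ and every $\delta>0$, there is a finite graph~$G$ of maximum degree at most~$\Delta$, with disjoint sets $W_+,W_-$ of $k$ vertices of degree at most $\Delta-1$, for which
\begin{equation}\label{eq:gadget}
\Pr(I\cap W=\tau)=e^{\pm\delta}\cdot\tfrac12\big(Q_+(\tau)+Q_-(\tau)\big)\qquad\text{for all }\tau\subseteq W.
\end{equation}
\end{lemma}

The elements of $W$ are called \emph{terminals}. Put
\[
b=\frac{(1-q_+^2)(1-q_-^2)}{(1-q_+q_-)^2}.
\]
The denominator exceeds the numerator by $(q_+-q_-)^2$, so $b<1$.

\begin{lemma}\label{lem:sym}
In Lemma~\ref{lem:SS}, the graph $G$ may be chosen to have an involutive automorphism $u\mapsto\bar u$ that exchanges $W_+$ and~$W_-$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:SS} with $k+j$ and $\delta/10$, and take two copies of the resulting graph. Join $j$ terminals of $W_+$ and $j$ terminals of~$W_-$ to their twins in the other copy. Before these edges are added, the law of all the terminals is $e^{\pm\delta/5}\cdot\frac14\sum_{\sigma,\sigma'}Q_\sigma\otimes Q_{\sigma'}$. Summing over the joined terminals, subject to the new edges, multiplies a term with $\sigma\neq\sigma'$ by $(1-q_+q_-)^{2j}$, and a term with $\sigma=\sigma'$ by $b^j$ times as much. For large~$j$ the latter terms are negligible, uniformly in the state of the $4k$ remaining terminals. Take the new $W_+$ to be the unused part of $W_+$ in the first copy, and the new $W_-$ to be its twin. Then \eqref{eq:gadget} holds, and exchanging the copies is the required automorphism.
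\end{proof}

We now fix some constants, all independent of~$d$. Since $(\Delta+1)z_c(\Delta)\to e$, we can choose $\Delta$ and $z>z_c(\Delta)$ with $(\Delta+1)z<e+\epsilon$. For a cubic graph~$H_0$, let $u(H_0)$ be the least number of edges left uncut by a bipartition of the vertices. There is a $\gamma\in(0,1)$ such that estimating $u(H_0)$ to within $\gamma|E(H_0)|$ is NP-hard~\cite{BK}. Choose an integer~$t$ with
\[
J:=t\log(1/b)>20/\gamma,
\]
and take $G$ from Lemma~\ref{lem:sym} with $k=8t$ and $\delta=\frac1{20}$. After a small change to $q_\pm$ and~$z$, the inequalities above still hold, and \eqref{eq:gadget} holds with $\delta=\frac1{10}$. So we may suppose that $q_\pm$ are rational, and we are free to perturb~$z$ slightly. Constants implied by $O(\cdot)$ may depend on~$G$, and $d$ is assumed to be large in terms of~$G$.

\subsection*{The network}
Let $H$ be a subgraph of the lattice~$\zset^4$, whose vertices we call \emph{sites}, and let $s:E(H)\to\{\pm1\}$ be a \emph{signature}. The \emph{network} has a copy of~$G$ at every site; its vertices are the pairs $a=(x,u)$ with $x\in V(H)$ and $u\in V(G)$. Divide $W_+$ into eight ordered groups of size~$t$, one for each lattice direction. For each edge $xx'$ of~$H$, match the group at~$x$ that points to~$x'$ with the group at~$x'$ that points to~$x$. For each matched pair $u,u'$, add the two edges
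\begin{align*}
&(x,u)(x',\bar u')\quad\text{and}\quad(x,\bar u)(x',u'),&&\text{if }s(xx')=+1;\\
&(x,u)(x',u')\quad\text{and}\quad(x,\bar u)(x',\bar u'),&&\text{if }s(xx')=-1.
\end{align*}
The network has maximum degree at most~$\Delta$, and $a=(x,u)\mapsto\bar a=(x,\bar u)$ is an automorphism.

Given $\sigma:V(H)\to\{\pm1\}$, call the edge $xx'$ \emph{satisfied} if $s(xx')\sigma_x\sigma_{x'}=1$, and let $U_s(\sigma)$ be the set of unsatisfied edges. Suppose the terminals at $x$ and~$x'$ are drawn independently from $Q_{\sigma_x}$ and $Q_{\sigma_{x'}}$. The probability that none of the $2t$ added edges has both ends occupied is then
\begin{equation}\label{eq:edge}
(1-q_+q_-)^{2t}\ \text{ if $xx'$ is satisfied,}\qquad e^{-J}(1-q_+q_-)^{2t}\ \text{ if not.}
\end{equation}

We represent the network by distances, using a periodic version of the usual edge-incidence embedding of a graph.

\begin{lemma}\label{lem:embed}
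There are an integer $k_0=O(1)$, a permutation~$\iota$ of the coordinates of~$\rset^{k_0}$, and distinct vectors $c_a\in\zset^{k_0}$, with the following properties. The first four coordinates of $c_{(x,u)}$ are~$x$, and the others depend only on $u$, on $x$ modulo~$2\Delta$, and on the directions and signs of the edges of~$H$ at~$x$. Also $c_{\bar a}=\iota(c_a)$. Finally, for $a\neq a'$,
\[
\|c_a-c_{a'}\|^2\leq2\Delta-1\ \text{ if $a,a'$ are adjacent,}\qquad\|c_a-c_{a'}\|^2\geq2\Delta\ \text{ if not.}
\]
\end{lemma}

\begin{proof}
The \emph{type} of $(x,u)$ is $(x\bmod2\Delta,\,u)$. Introduce one coordinate for every unordered pair of types, and $\Delta$ private coordinates for every type. Define a $0$--$1$ vector~$\phi_a$ as follows. For each neighbour $a''$ of~$a$, put a~$1$ in the coordinate indexed by the types of $a$ and~$a''$. Then put a~$1$ in the first $\Delta-\deg(a)$ private coordinates of the type of~$a$. The neighbours of~$a$ have distinct types, so $\|\phi_a\|^2=\Delta$. Let $c_{(x,u)}=(x,\phi_{(x,u)})$, and let $\iota$ be induced by the action of $u\mapsto\bar u$ on types.

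Let $a\neq a'$ lie at sites $x,x'$. If $\|x-x'\|_\infty\geq2\Delta-1$, they are not adjacent and the claimed bound is clear. Otherwise their types differ, so the only coordinate that $\phi_a$ and $\phi_{a'}$ can share is the one indexed by their two types. A neighbour of~$a$ with the type of~$a'$ lies at a site congruent to~$x'$ and within distance $2\Delta-1$ of it, and is therefore $a'$ itself. Thus $\|\phi_a-\phi_{a'}\|^2$ is $2\Delta-2$ if $a,a'$ are adjacent, and $2\Delta$ if not. Adjacent vertices have $\|x-x'\|^2\leq1$.
\end{proof}

\subsection*{The cells}
Choose a rational $\alpha>0$, and define $\theta$ and~$L$, by
\[
50\,\frac{\log d}d\leq\alpha^4\leq60\,\frac{\log d}d,\qquad2\theta^2=1-\alpha^2\big(2\Delta-\tfrac12\big),\qquad L=\lceil2/\alpha\rceil.
\]
Note that $L^4=O(d/\log d)$. Let $d'=d-k_0$. The shell $\{y\in\rset^{d'}:\theta^2-1/d\leq\|y\|^2\leq\theta^2\}$ has at least half the volume of the ball of radius~$\theta$. Fix a finite union~$Y$ of rational boxes that lies in the shell and fills at least half of it. For $0<\eta\leq1/d$, the \emph{cell} of the vertex~$a$ is
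\[
\big(\alpha c_a+[0,\eta]^{k_0}\big)\times Y\ \subset\ \rset^d.
\]
The cells are disjoint, and $\iota$ acts as an isometry taking the cell of~$a$ to that of~$\bar a$. Since $v_{d'}\geq v_d$ and $\alpha^2d\leq8\sqrt{d\log d}$, the mass of a cell is at least
\[
\tfrac14\,2^d\lambda\,\eta^{k_0}\theta^{d'}\geq\tfrac14\,2^{d/2}\lambda\,\eta^{k_0}\exp\big({-16}\Delta\sqrt{d\log d}\,\big).
\]
Take $C=20\Delta$ in Theorem~\ref{thm:hard}. Then this mass exceeds~$z$ when $\eta=1/d$. By decreasing~$\eta$ to a suitable rational, and perturbing~$z$, we make the mass of every cell equal to~$z$. The container $A_s$ is the union of the cells. For fixed $d$ and~$\lambda$, the data $G,\alpha,\eta,Y$ are constants, so $A_s$ can be computed in polynomial time from $H$ and~$s$.

Two points of $A_s$ \emph{overlap} if they are closer than~$1$. They \emph{clash} if their cells are equal or belong to adjacent vertices of the network. A pair is \emph{discrepant} if it does one of these things and not the other.

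\begin{lemma}\label{lem:geom}
Fix a point of $A_s$ and a cell. The points of the cell that form a discrepant pair with the fixed point make up a fraction at most $d^{-3}$ of the cell. If the two sites are at $\ell^\infty$~distance more than~$L$, there are no overlaps and no clashes.
\end{lemma}

\begin{proof}
The second claim holds because $\alpha L-\eta>1$. For sites within distance~$L$ we have $\alpha\|c_a-c_{a'}\|=O(1)$. So if $y,y'\in Y$ are the last $d'$ coordinates of the two points, their squared distance is
\[
1+\alpha^2\big(\|c_a-c_{a'}\|^2-2\Delta+\tfrac12\big)-2\langle y,y'\rangle+O(1/d).
\]
By Lemma~\ref{lem:embed}, the second term is at most $-\alpha^2/2$ if the points clash, and at least $\alpha^2/2$ if they do not. A discrepant pair therefore has $|\langle y,y'\rangle|\geq\alpha^2/5$. A coordinate of a uniform unit vector in $\rset^{d'}$ exceeds $h$ in absolute value with probability at most $2e^{-d'h^2/2}$. As $\theta^2\leq\frac12$, and $Y$ fills half of the shell, the fraction in question is at most $4\exp(-2d'\alpha^4/25)\leq d^{-3}$.
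\end{proof}

It follows that the local intensity of $A_s$ is at most $(\Delta+1)z+O(L^4d^{-3})<e+\epsilon$, and that its load is $O(L^4)\leq d$.

\section{Hardness (Proof of Theorem~\ref{thm:hard})}\label{sec:hard}

Given a configuration $P\subset A_s$, let $\tau_x$ be the set of terminals at~$x$ whose cells are occupied. Attach a random spin $\sigma_x\in\{\pm1\}$ to each site, independently given~$P$, with probabilities
\[
\pi(\sigma_x\mid\tau_x)=\frac{Q_{\sigma_x}(\tau_x)}{Q_+(\tau_x)+Q_-(\tau_x)}.
\]
These are rational, and bounded below by a constant $\pi_0>0$. Define
\[
Z_s(\sigma)=\int\mathbf1[P\text{ is a packing}]\prod_x\pi(\sigma_x\mid\tau_x)\,dP.
\]
Thus $\sum_\sigma Z_s(\sigma)=Z(A_s)$, and when $P$ has law $\mu_{A_s}$ the spins have law $Z_s(\sigma)/Z(A_s)$.

Say that $H$ is \emph{spread} if any two sites within $\ell^\infty$ distance~$L$ are joined by a path of~$H$ that stays in their bounding box. The next lemma says that the spins behave like an Ising model. The important point is that the error is proportional to the size of a boundary, and not to the size of~$H$.

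\begin{lemma}\label{lem:compare}
Let $H$ be finite and spread. Let $s,s'$ be signatures and $\sigma,\sigma'$ spin assignments. Put $F=\{x:\sigma_x\neq\sigma'_x\}$, and let $X$ be the set of edges that have exactly one end in~$F$, or on which $s$ and~$s'$ differ. Then
\[
\bigg|\log\frac{Z_{s'}(\sigma')}{Z_s(\sigma)}-J\big(|U_s(\sigma)|-|U_{s'}(\sigma')|\big)\bigg|\leq|X|.
\]
\end{lemma}

\begin{proof}
For a set $B$ of sites, define $Z_s^B(\sigma)$ in the same way as $Z_s(\sigma)$, but with a modified exclusion rule. A pair with at least one point at a site of~$B$ is forbidden if it clashes. Any other pair is forbidden if it overlaps. Thus $Z_s^\emptyset=Z_s$.

We first estimate the effect of adding one site~$x$ to~$B$. The two integrands agree unless $P$ contains a discrepant pair with a point at~$x$. Adding two points to~$P$ multiplies either integrand by at most~$\pi_0^{-2}$. So, under either integrand normalised to a probability measure, the expected number of such pairs is at most $\pi_0^{-2}$ times their $(w\times w)$-measure. By Lemma~\ref{lem:geom} this is $O(L^4d^{-3})$. Hence the logarithm of the integral changes by $O(L^4d^{-3})$.

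Let $B_0$ be the set of ends of edges in~$X$, and let $B$ be the set of sites within $\ell^\infty$ distance~$L$ of~$B_0$. Then $|B|=O(L^4|X|)$. Adding the sites of~$B$ one at a time, and using $L^8=O(d^2)$, we obtain
\begin{equation}\label{eq:ideal}
Z_s^B(\sigma)=e^{\pm|X|/10}Z_s(\sigma),\qquad Z_{s'}^B(\sigma')=e^{\pm|X|/10}Z_{s'}(\sigma').
\end{equation}

In $Z_s^B(\sigma)$, the points at a site $x\in B_0$ form a hard-core configuration on~$G$ with fugacity~$z$. They interact with other sites only through~$\tau_x$. Integrate over them with $\tau_x$ fixed, and include the factor $\pi(\sigma_x\mid\tau_x)$. By~\eqref{eq:gadget} the result is
\[
e^{\pm1/10}\cdot\tfrac12Z_G\,Q_{\sigma_x}(\tau_x),
\]
where $Z_G$ is the hard-core partition function of~$G$. Drop the factor $e^{\pm1/10}$ at each of the at most $2|X|$ sites of~$B_0$. The terminals at these sites are now independent, so those used by the edges of~$X$ can be summed out using~\eqref{eq:edge}. We find that
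\begin{equation}\label{eq:factor}
Z_s^B(\sigma)=e^{\pm|X|/5}\,(1-q_+q_-)^{2t|X|}\,e^{-J|U_s(\sigma)\cap X|}\,R_s(\sigma).
\end{equation}
Here $R_s(\sigma)$ is the integral that remains, in which no constraint is imposed along the edges of~$X$. The same formula holds for $(s',\sigma')$.

We claim that $R_s(\sigma)=R_{s'}(\sigma')$. Apply $u\mapsto\bar u$ at every site of~$F$, moving the points by the isometry~$\iota$. (At sites of~$B$ only the occupation of the cells matters.) The factors $\pi$ and~$Q$ for~$\sigma$ become those for~$\sigma'$. An edge outside~$X$ has the same sign in $s$ and~$s'$, and has both or neither of its ends in~$F$, so the clashes along it are preserved, as are the clashes within a site.

It remains to consider overlaps between points at sites $x,x'\notin B$. The cells at these sites are the same in $A_s$ and~$A_{s'}$, by Lemma~\ref{lem:embed}. If both sites lie in~$F$, or neither does, the distance between the points is preserved. Suppose that exactly one lies in~$F$. If $\|x-x'\|_\infty\leq L$, then a path joining them in their bounding box contains an edge of~$X$, which contradicts $x\notin B$. So the sites are too far apart for any overlap. This proves the claim.

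Finally, $U_s(\sigma)$ and $U_{s'}(\sigma')$ agree outside~$X$. The lemma follows from \eqref{eq:ideal} and~\eqref{eq:factor}.
\end{proof}

Now let $H_0$ be a cubic graph on $n$ vertices, with $n$ large, and put $u=u(H_0)$. Draw $H_0$ in~$\zset^3$, with its edges as internally disjoint lattice paths of polynomial length, and dilate the drawing by the factor~$3L$. This gives a subdivision $H_1\subset\zset^3$ of~$H_0$. Give the sign $-1$ to one edge of each path, and $+1$ to the others. Let $H\subset\zset^4$ be the Cartesian product of $H_1$ with a path on $n$ vertices. Each of its $n$ \emph{layers} inherits the signs of~$H_1$, and the edges between layers are positive. Call this signature~$s$, and write $+$ for the all-positive signature. The set $S$ of negative edges has size $n|E(H_0)|$.

The graph $H$ is spread, because two points of~$H_1$ within distance~$L$ lie on the same dilated lattice edge, or on two that share an end. In any layer, a path whose ends have equal spins contains an unsatisfied edge. Conversely, an optimal bipartition of~$H_0$ extends to~$H_1$ with just $u$ unsatisfied edges, and can be repeated in every layer. Hence
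\begin{equation}\label{eq:ground}
\min_\sigma|U_s(\sigma)|=nu\leq|S|.
\end{equation}

A \emph{square} is a $4$-cycle formed by two copies of an edge of~$H_1$ in consecutive layers. Call two edges \emph{linked} if they lie in a common square; each edge is linked to at most nine others. Split $U_s(\sigma)$ into components under this relation, and let $\Gamma(\sigma)$ be the union of the components with at least $n$ edges. It can be computed from~$\sigma$ in polynomial time.

\begin{lemma}\label{lem:erase}
For every $\sigma$ there is a spin assignment $\chi$ with $U_s(\chi)=\Gamma(\sigma)$. In particular, $|\Gamma(\sigma)|\geq nu$.
\end{lemma}

\begin{proof}
Every square has an even number of negative edges, and therefore an even number of unsatisfied ones. These all lie in one component, so each component meets each square in an even number of edges. A component with fewer than $n$ edges misses some layer entirely. The cycle space of~$H$ is generated by the squares and the cycles of that layer. So the component meets every cycle evenly, which means that it is an edge cut. Reversing the spins on one side of the cut removes this component from $U_s(\sigma)$ and changes nothing else. Do this for each small component, and then use~\eqref{eq:ground}.
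\end{proof}

\begin{lemma}\label{lem:bounds}
We have $Z(A_s)\geq Z(A_+)\exp(-Jnu-2|S|)$. Also, for every $g\geq0$,
\[
\sum_{\sigma:\,|\Gamma(\sigma)|\geq g}Z_s(\sigma)\leq2Z(A_+)\exp\big({-(J-6)g}+|S|\big).
\]
\end{lemma}

\begin{proof}
For any $\sigma$ and~$\chi$ we have $U_+(\sigma\chi)=U_s(\sigma)\mathbin\triangle U_s(\chi)$. Apply Lemma~\ref{lem:compare} to $(s,\sigma)$ and $(+,\sigma\chi)$. The edges with exactly one end in~$F$ form the set $U_s(\chi)\mathbin\triangle S$, so
\begin{equation}\label{eq:twist}
\bigg|\log\frac{Z_+(\sigma\chi)}{Z_s(\sigma)}-J\big(|U_s(\sigma)|-|U_s(\sigma)\mathbin\triangle U_s(\chi)|\big)\bigg|\leq|S|+|U_s(\chi)|.
\end{equation}
Let $\chi$ attain the minimum in~\eqref{eq:ground}. Then \eqref{eq:twist} gives $Z_s(\sigma)\geq Z_+(\sigma\chi)\exp(-Jnu-2|S|)$, and summing over~$\sigma$ proves the first bound.

For the second, fix a possible value $\Gamma$ of $\Gamma(\sigma)$, and fix $\chi$ with $U_s(\chi)=\Gamma$. If $\Gamma(\sigma)=\Gamma$, then $U_s(\chi)\subseteq U_s(\sigma)$, and \eqref{eq:twist} gives $Z_s(\sigma)\leq Z_+(\sigma\chi)\exp(-(J-1)|\Gamma|+|S|)$. Therefore
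\[
\sum_{\sigma:\,\Gamma(\sigma)=\Gamma}Z_s(\sigma)\leq Z(A_+)\exp\big({-(J-1)}|\Gamma|+|S|\big).
\]
At most $(9e)^j$ connected sets of $j$ edges contain a given edge, and $|E(H)|$ is polynomial in~$n$. So
\[
\sum_\Gamma e^{-5|\Gamma|}\leq\exp\bigg(|E(H)|\sum_{j\geq n}(9e^{-4})^j\bigg)\leq2,
\]
and the second bound follows.
\end{proof}

Theorem~\ref{thm:hard} is now close at hand. Take $g=nu+\gamma|S|$ in Lemma~\ref{lem:bounds}, and recall that $nu\leq|S|$ and $J\gamma>20$. Then
\[
\Pr\big(|\Gamma(\sigma)|\geq nu+\gamma|S|\big)\leq2\exp\big((9+6\gamma-J\gamma)|S|\big)\leq2e^{-5|S|}.
\]
From the output of a sampler for~$A_s$ we can generate the spins and compute $|\Gamma(\sigma)|/n$. With probability at least $\frac34-o(1)$, this number lies between $u$ and $u+\gamma|E(H_0)|$.

Next take $g=nu$. By Lemma~\ref{lem:erase} the sum in Lemma~\ref{lem:bounds} is then the whole of $Z(A_s)$, and the two bounds give
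\[
\bigg|\log\frac{Z(A_+)}{Z(A_s)}-Jnu\bigg|\leq8|S|.
\]
So estimates of $Z(A_+)$ and $Z(A_s)$ to within a factor~$2$ determine $u$ to within $10|S|/(Jn)<\gamma|E(H_0)|$. In either case, after the usual amplification, an NP-hard problem has a bounded-error polynomial-time algorithm. This implies $\NP=\RP$.

\section{Non-uniqueness (Proof of Theorem~\ref{thm:gibbs})}\label{sec:gibbs}

Let $A$ be the container built from the planar lattice $H=\zset^2\subset\zset^4$ with all edges positive. By Lemma~\ref{lem:embed} it is invariant under the translations $2\Delta\alpha\zset^2$. Let $A^{(n)}$ be built in the same way from the grid $[-n,n]^2$, which is spread. The two containers agree on any bounded set once $n$ is large.

Sample $P$ from $\mu_{A^{(n)}}$, and attach spins as before. The isometry~$\iota$ preserves $A^{(n)}$ and reverses the spins, so $\Ex\sigma_x=0$. Let $x\neq x'$ be sites in $[-n/2,n/2]^2$. If $\sigma_x\neq\sigma_{x'}$, then some minimal edge cut separating $x$ from~$x'$ consists entirely of unsatisfied edges. For a given cut with $j$ edges, this has probability at most $e^{-(J-1)j}$, as we see by reversing the spins on one side and applying Lemma~\ref{lem:compare}.

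A minimal cut is either a dual circuit surrounding $x$ or~$x'$, or a dual path joining two boundary points, in which case $j\geq n/2$. So there are at most $18j3^j$ such cuts with $j$ edges. Since $J>20$, we obtain $\Pr(\sigma_x\neq\sigma_{x'})\leq\frac14$. In terms of the bounded local functions $f_x(P)=\Ex(\sigma_x\mid P)$, this gives
\[
\Ex f_x=0\qquad\text{and}\qquad\Ex(f_xf_{x'})\geq\tfrac12.
\]

On every bounded set, the measures $\mu_{A^{(n)}}$ have uniformly bounded densities with respect to the Poisson process. A subsequence therefore converges locally to a Gibbs measure for~$A$, and the displayed relations hold in the limit for all $x\neq x'$. A unique Gibbs measure would be tail trivial, and its correlations would tend to zero with distance~\cite[Chapter~7]{Georgii}. Hence there is more than one.

\section{Run-time analysis (Proof of Theorem~\ref{thm:prs})}\label{sec:prs}

We recall the algorithm of~\cite{GJ}. It starts from a Poisson sample $P_0$ on~$A$. Let $B_i$ be the set of points of~$P_i$ that overlap another point, and let $S_i$ be the part of~$A$ within distance~$1$ of~$B_i$. If $B_i$ is empty, the algorithm returns~$P_i$. Otherwise $P_{i+1}$ is obtained by deleting~$B_i$ and adding a fresh Poisson sample on~$S_i$.

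The loop invariant of~\cite{GJ} holds in any container: given $B_0,\ldots,B_i$, the set $P_i\setminus B_i$ has law $\mu_{A\setminus S_i}$. Indeed, this follows whenever the density of~$P_i$ with respect to the Poisson process, given $B_0,\ldots,B_{i-1}$, depends only on~$B_i$. That is clear for $i=0$. If the invariant holds at step~$i$, then the density of $P_{i+1}$ is proportional to the indicator that no overlapping pair lies within $A\setminus S_i$, which depends only on~$B_{i+1}$. In particular, the output has law~$\mu_A$.

The new ingredient is the following bound.

\begin{lemma}\label{lem:riesz}
Under the hypotheses of Theorem~\ref{thm:prs}, every set $E$ of mass at most~$m$ satisfies
\[
\int_E\int_E\mathbf1_{\|y-y'\|<1}\,w(dy)\,w(dy')\leq\tfrac14.
\]
\end{lemma}

\begin{proof}
By the Riesz rearrangement inequality~\cite[Theorem~3.7]{LL}, we may take $E$ to be a ball of mass~$m$. Its radius~$\rho$ satisfies $2^d\lambda\rho^d=m$. So $2\rho^2\geq e^{2h}$, where $h=4\sqrt{(\log m)/d}\leq\frac12$, and hence $1-1/(2\rho^2)\geq h$.

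Two balls of radius~$\rho$ with centres at distance~$\ell$ intersect within a ball of radius $\sqrt{\rho^2-\ell^2/4}$. Also, $\ell^2(\rho^2-\ell^2/4)$ is increasing on $[0,1]$. The probability that two uniform points of~$E$ overlap is therefore at most
\[
\frac d{\rho^{2d}}\int_0^1\ell^{d-1}\Big(\rho^2-\frac{\ell^2}4\Big)^{d/2}d\ell\leq\frac d\rho\bigg(1-\Big(1-\frac1{2\rho^2}\Big)^2\bigg)^{(d-1)/2}\leq\sqrt2\,d\,m^{-4}.
\]
The integral in the statement is $m^2$ times this probability, so it is at most $\sqrt2/d$. The hypotheses force $d\geq6$.
\end{proof}

Let $N_i$ be the number of overlapping pairs in~$P_i$, so that $|B_i|\leq2N_i$. Every overlapping pair in $P_{i+1}$ contains a fresh point. The fresh points are independent of the old ones, and the intensity of $\mu_{A\setminus S_i}$ is at most that of the Poisson process. Hence
\[
\Ex(N_{i+1}\mid B_0,\ldots,B_i)\leq\sum_{x\in B_i}\int_{A\cap D_1(x)}\int_A\mathbf1_{\|y-y'\|<1}\,w(dy')\,w(dy)\leq\tfrac12N_i,
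\]
where we have applied Lemma~\ref{lem:riesz} to the sets $A\cap D_2(x)$. Now $\Ex N_0\leq m\,w(A)$, which is polynomial in~$r^{-1}$. The probability that the algorithm is still running after $i$ rounds is at most $2^{-i}\Ex N_0$, and Theorem~\ref{thm:prs} follows.

\section{Disks and low dimensions (Proof of Theorem~\ref{thm:disks})}\label{sec:disks}

In the plane there is no room for the symmetry~$\iota$, nor for ribbons to cross. On the other hand, at high intensity the cells can be small enough to represent a graph exactly. We use this to simulate a planar Ising model with fields. We then follow Barahona~\cite{Barahona} in reducing from maximum independent set in planar cubic graphs, which is NP-hard~\cite{Mohar}. As in~\cite{GJM}, each vertex is replaced by a large ordered region.

\begin{lemma}\label{lem:ising}
If $\beta$ is large enough, there is a $c>0$ for which the following holds. Let $R\subset\zset^2$ be a simply connected union of squares from a grid of mesh at least~$100D$. Mark some sites on the boundary of~$R$, at $\ell^\infty$ distance at least~$3D$ from each other and from the corners of the squares. In the Ising model on~$R$ with coupling~$\beta$, no field and free boundary, the law of the marked spins is within total variation distance $O(|R|e^{-cD})$ of the following law: choose a uniform sign~$\xi$, and then choose the marked spins independently with mean~$M\xi$. Here $M\in[0.99,1]$ depends only on $\beta$ and~$D$.
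\end{lemma}

\begin{proof}
We use the random-cluster representation~\cite{Grimmett}. The sites of $R$ within distance~$D$ of a marked site form a half-box, whose flat side lies on the boundary of~$R$. Let $\omega$ be the random-cluster configuration on~$R$, and let $\omega'$ have the same law conditioned on all edges outside the half-boxes being open. In~$\omega'$ the half-boxes are independent, and their rims are wired together. Each marked site is joined to the rim with the same probability~$M$, and $M\geq0.99$ for large~$\beta$ by the Peierls bound. Giving each cluster a uniform sign produces exactly the law in the statement.

Each edge of $\omega$ is closed with probability at most $2e^{-2\beta}$, whatever the states of the other edges. So, except with probability $O(|R|e^{-cD})$, every dual path of closed edges has diameter less than~$D/10$. In that case, by planar duality, each half-box contains an open arc that separates the sites within $D/2$ of the marked site from the rim. Moreover, all these arcs belong to one cluster. To see this, note that a minimal cut of~$R$ is a single dual path or circuit, and if it has diameter less than $D/10$ then one of its sides is too small to contain an arc.

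Couple $\omega\leq\omega'$ by first revealing the edges outside the half-boxes, and then exploring inwards along the dual paths that are closed in~$\omega$. In each half-box the exploration stops at the outermost $\omega$-open arc, which is also open in~$\omega'$. The conditional laws inside the arc coincide, so we may take the two configurations to be equal there. Outside the exceptional event, $\omega$ and $\omega'$ then induce the same partition of the marked sites into clusters.
\end{proof}

Fix such a $\beta$, and put $b_0=\frac14\log\frac43$. Let $H_0$ be a planar cubic graph on $n$ vertices, with $n$ large. Take a planar grid drawing of~$H_0$ of polynomial size~\cite{Valiant}, dilate it by a factor of ten, and replace each grid point by a square of $n^7\times n^7$ sites. Give each vertex~$v$ the squares along the nearer halves of its three edges. This yields disjoint simply connected regions~$R_v$, such that $R_v$ and~$R_{v'}$ meet along one side of a square whenever $vv'$ is an edge.

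Put the coupling~$\beta$ on all the edges inside each region. Across each common side, put $n^2$ \emph{links}, which are lattice edges with coupling~$-b_0$. On some other boundary side of each region, choose $n^2$ sites and give them the field~$-2b_0$. Mark these sites and the ends of the links, spacing them as in Lemma~\ref{lem:ising} with $D=n^4$.

The links and fields reweight the marked spins by a factor $\exp(O(n^3))$, while the error in Lemma~\ref{lem:ising} is $\exp(-\Omega(n^4))$. So, at a cost of $o(1)$ in total variation, we may replace the marked spins of each region by the mixture in the lemma, with sign~$\xi_v$. Summing over the marked spins, the signs have law proportional to
\[
\exp\bigg({-n^2}\Big(J'\sum_{vv'\in E(H_0)}\xi_v\xi_{v'}+h'\sum_v\xi_v\Big)\bigg),
\]
where $J'=\artanh(M^2\tanh b_0)\in[0.97b_0,b_0]$ and $h'=\artanh(M\tanh2b_0)\in[1.97b_0,2b_0]$. Let $I=\{v:\xi_v=1\}$, and let $e(I)$ be the number of edges inside~$I$. Since $H_0$ is cubic, the expression multiplying $-n^2$ equals
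\[
4J'e(I)-(6J'-2h')|I|
\]
up to an additive constant. Both $6J'-2h'$ and $4J'-(6J'-2h')$ exceed~$b_0$. So the minimisers are the maximum independent sets, and every other set is worse by at least~$b_0$. Thus $I$ is a maximum independent set, except with probability at most $2^n\exp(-b_0n^2)$. Given the signs, the $n^2$ spins with a field in~$R_v$ are independent, and each equals $\xi_v$ with probability at least~$0.9$. Majority votes therefore recover~$I$ with probability $1-o(1)$.

It remains to simulate this Ising model with spheres. All the cells are boxes of diameter at most~$0.02$, placed along a fixed plane in~$\rset^d$, so each holds at most one centre. For each site~$x$, put a cell at~$1.8x$. Let $o_x\in\{0,1\}$ be its occupation number, and put $\sigma_x=2o_x-1$. For each edge inside a region, add a cell of mass $e^{4\beta}-1$ at its midpoint. For each link, add two cells of mass~$1$, at its points of trisection. Cells that are consecutive along an edge have centres at most $0.9$ apart, and so exclude each other. No site meets two links, so all other pairs of cells have centres at least $\sqrt{0.6^2+0.9^2}>1.08$ apart, and do not interact.

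Summing over the added cells, an edge $xx'$ inside a region contributes the factor
\[
1+(e^{4\beta}-1)(1-o_x)(1-o_{x'})=\exp\big(\beta(1-\sigma_x)(1-\sigma_{x'})\big).
\]
A link contributes $3-o_x-o_{x'}$, which is proportional to $\exp\big({-b_0}\sigma_x\sigma_{x'}-\frac14(\log3)(\sigma_x+\sigma_{x'})\big)$. These are the required couplings, together with some bounded fields. A cell of mass~$m_x$ at the site~$x$ contributes a further field $\frac12\log m_x$, so we can choose $m_x$ to make the total field at~$x$ the required one.

All the masses are bounded by a constant. If $\lambda_0$ is large enough, each can be obtained by shortening one side of a cube of diameter at most~$0.02$. With $N$ cells in all, we compute rational side lengths giving each mass to within a factor $e^{\pm1/(100N)}$. This changes the probability of any event by a factor of at most~$e^{1/50}$. An efficient sampler would therefore find a maximum independent set of~$H_0$ with probability $\frac34-o(1)$, which completes the proof of Theorem~\ref{thm:disks}.

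\begin{thebibliography}{99}

\bibitem{AGPP}
Konrad Anand, Andreas G\"obel, Marcus Pappik, and Will Perkins.
\newblock Perfect sampling for hard spheres from strong spatial mixing.
\newblock In {\em APPROX/RANDOM}, 2023.

\bibitem{Barahona}
Francisco Barahona.
\newblock On the computational complexity of {I}sing spin glass models.
\newblock {\em J. Phys. A}, 15(10):3241--3253, 1982.

\bibitem{BK}
Piotr Berman and Marek Karpinski.
\newblock On some tighter inapproximability results.
\newblock In {\em ICALP}, pages 200--209, 1999.

\bibitem{BMP}
Lewis Bowen, Marcus Michelen, and Will Perkins.
\newblock A phase transition for the hard sphere model on the hyperbolic plane.
\newblock {\em ArXiv}, abs/2607.23873, 2026.

\bibitem{FGKKP}
Tobias Friedrich, Andreas G\"obel, Maximilian Katzmann, Martin~S. Krejca, and Marcus Pappik.
\newblock Using random graphs to sample repulsive {G}ibbs point processes with arbitrary-range potentials.
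\newblock {\em Combin. Probab. Comput.}, 34, 2025.

\bibitem{Georgii}
Hans-Otto Georgii.
\newblock {\em Gibbs Measures and Phase Transitions}.
\newblock De Gruyter, second edition, 2011.

\bibitem{GJMPPS}
Andreas G\"obel, Matthew Jenssen, Marcus Michelen, Marcus Pappik, Will Perkins, and Leon Schiller.
\newblock Uniqueness, analyticity and mixing for {G}ibbs point processes via spectral gaps.
\newblock {\em ArXiv}, abs/2606.28009, 2026.

\bibitem{GJM}
Leslie~Ann Goldberg, Mark Jerrum, and Colin McQuillan.
\newblock Approximating the partition function of planar two-spin systems.
\newblock {\em J. Comput. System Sci.}, 81(1):330--358, 2015.

\bibitem{Grimmett}
Geoffrey Grimmett.
\newblock {\em The Random-Cluster Model}.
\newblock Springer, 2006.

\bibitem{GJ}
Heng Guo and Mark Jerrum.
\newblock Perfect simulation of the hard disks model by partial rejection sampling.
\newblock {\em ArXiv}, abs/1801.07342, 2018.

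\bibitem{HPP}
Tyler Helmuth, Will Perkins, and Samantha Petti.
\newblock Correlation decay for hard spheres via {M}arkov chains.
\newblock {\em Ann. Appl. Probab.}, 32(3):2063--2082, 2022.

\bibitem{KKO}
Yuri Kondratiev, Tobias Kuna, and Nataliya Ohlerich.
\newblock Spectral gap for {G}lauber type dynamics for a special class of potentials.
\newblock {\em Electron. J. Probab.}, 18, 2013.

\bibitem{LL}
Elliott~H. Lieb and Michael Loss.
\newblock {\em Analysis}.
\newblock American Mathematical Society, second edition, 2001.

\bibitem{MRRTT53}
Nicholas Metropolis, Arianna~W. Rosenbluth, Marshall~N. Rosenbluth, Augusta~H. Teller, and Edward Teller.
\newblock Equation of state calculations by fast computing machines.
\newblock {\em J. Chem. Phys.}, 21(6):1087--1092, 1953.

\bibitem{MP}
Marcus Michelen and Will Perkins.
\newblock Strong spatial mixing for repulsive point processes.
\newblock {\em J. Stat. Phys.}, 189, 2022.

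\bibitem{Mohar}
Bojan Mohar.
\newblock Face covers and the genus problem for apex graphs.
\newblock {\em J. Combin. Theory Ser. B}, 82(1):102--117, 2001.

\bibitem{Rankin}
Robert~A. Rankin.
\newblock The closest packing of spherical caps in $n$ dimensions.
\newblock {\em Proc. Glasgow Math. Assoc.}, 2:139--144, 1955.

\bibitem{Sly}
Allan Sly.
\newblock Computational transition at the uniqueness threshold.
\newblock In {\em FOCS}, pages 287--296, 2010.

\bibitem{SlySun}
Allan Sly and Nike Sun.
\newblock Counting in two-spin models on $d$-regular graphs.
\newblock {\em Ann. Probab.}, 42(6):2383--2416, 2014.

\bibitem{Valiant}
Leslie~G. Valiant.
\newblock Universality considerations in {VLSI} circuits.
\newblock {\em IEEE Trans. Comput.}, 30(2):135--140, 1981.

\bibitem{Weitz}
Dror Weitz.
\newblock Counting independent sets up to the tree threshold.
\newblock In {\em STOC}, pages 140--149, 2006.

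\end{thebibliography}

\end{document}
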